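\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mc}{\mathcal M}
\newcommand{\MS}{\mathfrak M}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dhf}{\operatorname{d_H}}
\newcommand{\ds}{\operatorname{d}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\SECT}[2]{\section*{\centerline{\normalsize\bf #1}}
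\setcounter{section}{#2}\setcounter{theorem}{0}\setcounter{equation}{0}}

\begin{document}
\centerline{\large\bf On Cores and Selections of}
\smallskip
\centerline{\large\bf Infinite Dimensional Set-Valued Mappings}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $F$ assign to each point of a metric space a closed convex subset of a Banach space $X$. The Finiteness Principle of Fefferman and Shvartsman, and the passage from a ``core'' of $F$ to a Lipschitz selection, both require a bound on the dimension of these sets. We study what happens when there is no such bound.

For a domain of Markov type $p$, a $q$-uniformly convex target and $\alpha<p/q$, we prove that every $\alpha$-H\"older convex-valued mapping has an $\alpha$-H\"older selection, and we prove a dimension-free Finiteness Principle. This covers all $\alpha<1$ for mappings between Hilbert spaces. For mappings from $L_p$ to $L_q$, each of the two statements holds if and only if $\alpha<\min\{p,2\}/\max\{q,2\}$.

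The Lipschitz selection theorem fails already on the plane: for every infinite dimensional $X$, some Lipschitz mapping from $\R^2$ to the compact convex subsets of $X$ has no Lipschitz selection on any open set. On $N$-point metric spaces and for Hilbert targets, the worst loss in passing from a core to a Lipschitz selection is of exact order $\sqrt{\log N}$.
\end{abstract}

\SECT{1. Introduction.}{1}

Let $\MS=(\Mc,\rho)$ be a metric space, and let $X$ be a real Banach space with closed unit ball $B_X$. We write $\Cf(X)$ for the non-empty closed convex subsets of $X$, $\Kc(X)$ for the compact ones, and $\Kc_m(X)$ for the compact ones of dimension at most $m$. These families carry the Hausdorff distance
$$
\dhf(A,B)=\max\Big\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\Big\}\in[0,+\infty].
$$
For $0<\alpha\le1$ and $f:\Mc\to X$, let $|f|_\alpha$ be the least $\lambda\in[0,+\infty]$ such that $\|f(x)-f(y)\|\le\lambda\rho(x,y)^\alpha$ for all $x,y$. For $G:\Mc\to\Cf(X)$ we define $|G|_\alpha$ in the same way, using $\dhf$. A mapping is {\it $\alpha$-H\"older} ({\it Lipschitz}, if $\alpha=1$) when this quantity is finite.

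\begin{problem}\label{PR}
Given $F:\Mc\to\Cf(X)$, decide whether $F$ has an $\alpha$-H\"older {\it selection}, that is, an $\alpha$-H\"older mapping $f$ with $f(x)\in F(x)$ on $\Mc$. Estimate the least possible value of $|f|_\alpha$.
\end{problem}

This is the Lipschitz selection problem for the metric $\rho^\alpha$. For sets of bounded dimension it has the following solution, known as the Finiteness Principle.

\begin{theorem}[Fefferman, Shvartsman \cite{FS}]\label{FS}
Let $F:\Mc\to\Kc_m(X)$. If on each set of at most $2^{\min\{m+1,\dim X\}}$ points $F$ has a selection $g$ with $|g|_1\le1$, then $F$ has a selection $f$ on $\Mc$ with $|f|_1\le\gamma(m)$.
\end{theorem}

Its proof goes through the next notion.

\begin{definition}
A {\it $\lambda$-core} of $F$ is a mapping $G:\Mc\to\Cf(X)$ such that $G(x)\subset F(x)$ on $\Mc$ and $|G|_1\le\lambda$. The {\it $\lambda$-balanced refinement} of $F$ is the mapping
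$$
x\mapsto\bigcap_{z\in\Mc}\,[F(z)+\lambda\rho(x,z)B_X].
$$
\end{definition}

One first constructs a core. Shvartsman \cite{S21} showed that two balanced refinements accomplish this when $m=1$ or $\dim X=2$. One then applies to the core a Steiner-type point map $\Kc_m(X)\to X$, whose Lipschitz constant depends only on $m$; see \cite{S04}.

Now drop the bound on the dimension. The existence of a core is still easy to describe. Suppose that $X$ is reflexive and $F$ has bounded values, and let $F^{[k]}$ be the result of $k$ successive $\lambda$-balanced refinements. Every $\lambda$-core lies in all the $F^{[k]}$. Conversely, if all the sets $F^{[k]}(x)$ are non-empty, then $\bigcap_kF^{[k]}$ is a $\lambda$-core by weak compactness. Thus Problem \ref{PR} leads to the question {\it whether a Lipschitz or H\"older convex-valued mapping has a selection of the same regularity}. For continuous mappings the answer is given by Michael's theorem \cite{Mi}.

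The Steiner point is of no use here. If $\dim X=\infty$, no Lipschitz mapping chooses a point in each bounded closed convex subset of $X$; see Przes{\l}awski and Yost \cite{PY1}, whose work builds on \cite{Li}. On the positive side, Lipschitz selections exist on intervals of the line (cf.\ \cite{He}). In a Hilbert space, the point of least norm gives an $\alpha/2$-H\"older selection of an $\alpha$-H\"older mapping with uniformly bounded values. See \cite{BL,PY2} for related results.

We show that in an explicit range of exponents no regularity is lost. The range is determined by two standard notions.

\begin{definition}
(i) (Ball \cite{Ba}) Let $1\le p\le2$. The space $\MS$ has {\it Markov type $p$} with constant $T$ if
$$
\E\,\rho(\phi(Z_t),\phi(Z_0))^p\le T^p\,t\;\E\,\rho(\phi(Z_1),\phi(Z_0))^p,\qquad t=1,2,\dots,
$$
for every stationary reversible Markov chain $(Z_t)$ on a finite set and every mapping $\phi$ of this set into $\Mc$.

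(ii) Let $2\le q<\infty$. The space $X$ is {\it $q$-uniformly convex} with constant $\kappa>0$ if
\begin{equation}\label{UC}
2\,\|(a+b)/2\|^q+\kappa\|a-b\|^q\le\|a\|^q+\|b\|^q\qquad\text{for all }a,b\in X.
\end{equation}
\end{definition}

Every metric space has Markov type $1$. For $1\le p<\infty$, the space $L_p=L_p[0,1]$ has Markov type $\min\{p,2\}$; see \cite{Ba,NPSS}. For $1<q<\infty$, the space $L_q$ is $\max\{q,2\}$-uniformly convex; see \cite{BCL}. Uniformly convex spaces are reflexive.

In our two main theorems, {\it $\MS$ has Markov type $p$, $X$ is $q$-uniformly convex, and $0<\alpha<p/q$}. The positive constants $\gamma$ and $c$ depend only on $p,q,T,\kappa$ and $\alpha$.

\begin{theorem}\label{SEL}
Every $\alpha$-H\"older mapping $G:\Mc\to\Cf(X)$ has a selection $f$ with $|f|_\alpha\le\gamma\,|G|_\alpha$.
\end{theorem}

\begin{theorem}[A dimension-free Finiteness Principle]\label{FP}
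Let $N\ge2$, and let $F:\Mc\to\Cf(X)$ take values contained in $B_X$. Suppose that on each set of at most $N$ points $F$ has a selection $g$ with $|g|_\alpha\le1$. Then there exists $f:\Mc\to X$ such that
$$
|f|_\alpha\le\gamma\qquad\text{and}\qquad\dist(f(x),F(x))\le\gamma N^{-c}\quad\text{for all }x\in\Mc.
$$
\end{theorem}

For a Hilbert space $X$ these theorems apply to every metric space when $\alpha<1/2$, and to every subset of a Hilbert space when $\alpha<1$. Theorem \ref{SEL} answers Problem \ref{PR} in its range, for $F$ with bounded values. Up to the factor $\gamma$, the least seminorm of a selection is the infimum of those $\lambda$ for which all iterated $\lambda$-balanced refinements of $F$, taken with respect to $\rho^\alpha$, have non-empty values.

\begin{remark}
Theorem \ref{FP} is related to Theorem \ref{FS} as the dimension-free Helly theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT} is related to the classical one. An error of polynomial size is unavoidable. Indeed, any $N$ of the $4N$ sets $\{v\in B_{\ell_2}:v_i\ge N^{-1/2}\}$, $i=1,\dots,4N$, have a common point, while every point of $\ell_2$ is at distance at least $1/(2\sqrt N+1)$ from one of them. Assign these sets to the points of a space of very small diameter.
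\end{remark}

The condition $\alpha<p/q$ is sharp, and it cannot be relaxed even to equality.

\begin{theorem}\label{LP}
Let $1\le p<\infty$, $1<q<\infty$ and $0<\alpha\le1$. The following are equivalent.

(a) $\alpha<\min\{p,2\}/\max\{q,2\}$.

(b) Every $\alpha$-H\"older mapping $G:L_p\to\Kc(L_q)$ has an $\alpha$-H\"older selection.

(c) There is $\gamma$ such that for each $\ve>0$ some integer $N$ has the following property. If $\Mc\subset L_p$ and $F:\Mc\to\Cf(L_q)$ satisfies the assumptions made on $F$ in Theorem \ref{FP}, then some $f:\Mc\to L_q$ with $|f|_\alpha\le\gamma$ satisfies $\dist(f(x),F(x))\le\ve$ on $\Mc$.
\end{theorem}

For $1<p,q<\infty$, the {\it extension} theorem for $\alpha$-H\"older mappings from subsets of $L_p$ into $L_q$ holds exactly when $\alpha\le\min\{p,2\}/\max\{q,2\}$; see \cite{Ba,Na,NPSS}. So extension and selection differ precisely at the critical exponent. In particular, Kirszbraun's theorem has no counterpart for selections. This failure does not require a domain of high dimension.

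\begin{theorem}\label{PL}
For every infinite dimensional Banach space $X$ there is a Lipschitz mapping $G:\R^2\to\Kc(X)$ which has no Lipschitz selection on any non-empty open set.

Consequently, for Banach spaces $E$ and $X$, all Lipschitz mappings $E\to\Kc(X)$ have Lipschitz selections if and only if $\dim E\le1$ or $\dim X<\infty$.
\end{theorem}

Our last result measures the loss in the Lipschitz case on finite spaces.

\begin{theorem}\label{FIN}
Let $\#\Mc\le N$, where $N\ge2$, and let $X=L_p(\mu)$, $1\le p\le\infty$. Every Lipschitz mapping $G:\Mc\to\Cf(X)$ has a selection $f$ with
$$
|f|_1\le C\,(\log N)^{\max\{1/p,\,1-1/p\}}\,|G|_1,
$$
where $C$ is an absolute constant. If $2\le p\le\infty$ and $\dim X=\infty$, this order of growth is optimal. In particular, for Hilbert space the optimal order is $\sqrt{\log N}$.
\end{theorem}

The bound $C\log N$, for any Banach space, also follows from the random tree embeddings of \cite{FRT}. The Hilbert case is an analog of the Johnson--Lindenstrauss extension theorem \cite{JL}, but its proof uses no dimension reduction. We do not know the optimal order for $1<p<2$. For $N$-point subsets of the plane and Hilbert targets, our results place it between $(\log N)^{1/6}$ and $(\log N)^{1/2}$.

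Let us indicate the sources of the methods. Theorems \ref{SEL} and \ref{FP} are proved in Section 3 by alternating two operations, once per scale. The first is averaging along a Markov chain, as in the extension theorems of Ball \cite{Ba} and Mendel and Naor \cite{MN}. The second is the greedy argument behind the dimension-free Helly theorem \cite{ABMT,Iv}. The counterexamples in Sections 4 and 5 are convex hulls of states attached to walks; the connection between cores and trees goes back to \cite{FS}. Section 4 uses the graph coverings of \cite{AGS}. Section 5 uses the fact, due to Dorronsoro \cite{Do} and Jones \cite{Jo}, that a Lipschitz path is nearly straight at most scales. Theorem \ref{FIN} is proved in Section 6 by means of Nash's comparison of moments and entropy \cite{Nash}.

\SECT{2. Auxiliary results on convex sets and set-valued mappings.}{2}

The letters $C,c$ stand for positive constants which may change from line to line. In Section 3 they may depend on $p,q,T,\kappa,\alpha$; elsewhere they are absolute. We start with a form of the minimax theorem.

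\begin{lemma}\label{MM}
Let $\phi_1,\dots,\phi_n$ be non-negative convex functions on a convex set $\mathcal S$, and let $A>0$. Suppose that for all positive $a_1,\dots,a_n$ there is $s\in\mathcal S$ with $\sum a_i\phi_i(s)\le A\sum a_i$. Then $\max_i\phi_i(s)\le2A$ for some $s\in\mathcal S$.
\end{lemma}

\begin{proof}
Otherwise the convex set of all $y\in\R^n$ which dominate some vector $(\phi_i(s))_i$ coordinatewise is disjoint from $(-\infty,2A)^n$. Separation gives $a_i\ge0$ with $\sum a_i=1$ and $\sum a_i\phi_i\ge2A$ on $\mathcal S$. The weights $a_i+1/(2n)$ then violate the hypothesis.
\end{proof}

The next two lemmas are known in substance, and we include their short proofs. For the first, see \cite{PR,PY2} and \cite[Section 2]{S21}. The second goes back to \cite{Li}; see also \cite[Chapter 1]{BL} and, concerning the best constant, \cite{Hyp}.

\begin{lemma}\label{PIN}
Let $G:\Mc\to\Cf(X)$, $|G|_1\le1$, and let $0\in G(o)$ for some $o\in\Mc$. Then the sets $\widetilde G(x)=G(x)\cap2\rho(x,o)B_X$ are non-empty, and $|\widetilde G|_1\le30$.
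\end{lemma}

\begin{proof}
Fix $y\in\Mc$ and put $r=\rho(y,o)$. There is $v''\in G(y)$ with $\|v''\|\le3r/2$, so $\widetilde G(y)\ne\emptyset$. Let $x\ne y$, $\delta=\rho(x,y)$ and $v\in\widetilde G(x)$. Choose $v'\in G(y)$ with $\|v'-v\|\le2\delta$; then $s=\|v'\|\le2r+4\delta$. If $s\le2r$, then $v'\in\widetilde G(y)$. If $s>2r$, put $t=(s-2r)/(s-3r/2)$. The point $(1-t)v'+tv''$ lies in $\widetilde G(y)$, and its distance from $v'$ is at most $t(s+3r/2)\le7(s-2r)\le28\delta$.
\end{proof}

\begin{lemma}\label{EXT}
Let $\dim X<\infty$, let $A\subset\Mc$ be finite and non-empty, and let $G:A\to\Kc(X)$, $|G|_1\le1$. Then $G$ extends to a mapping $\widetilde G:\Mc\to\Kc(X)$ with $|\widetilde G|_1\le9$.
\end{lemma}

\begin{proof}
Put $\widetilde G(x)=\bigcap_{a\in A}[G(a)+3\rho(x,a)B_X]$. This mapping agrees with $G$ on $A$. Fix $x$, let $a_0$ be a point of $A$ nearest to $x$, and put $r=\rho(x,a_0)$. Every $v_0\in G(a_0)$ satisfies
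$$
\dist(v_0,G(a))\le r+\rho(x,a)\le3\rho(x,a)-r,\qquad a\in A.
$$
In particular $\widetilde G(x)\ne\emptyset$. Let $y\ne x$, $\delta=\rho(x,y)$ and $v\in\widetilde G(y)$. Then $\dist(v,G(a))\le3\rho(x,a)+3\delta$ for all $a\in A$. Choose $v_0\in G(a_0)$ with $\|v-v_0\|\le3r+3\delta$, and put $t=3\delta/(r+3\delta)$. By convexity of the distance functions, $(1-t)v+tv_0\in\widetilde G(x)$. This point is within $9\delta$ of $v$.
\end{proof}

The following proposition turns a sequence of finite examples into a single one.

\begin{proposition}\label{CON}
Let $E$ be a separable Banach space and $0<\alpha\le1$. Let $X_1,X_2,\dots$ be finite dimensional subspaces of $X$. Assume that their closed span admits uniformly bounded linear projections $P_i$ onto $X_i$ with $P_iX_l=0$ for $l\ne i$. Assume also that for each $i$ there are a finite set $A_i\subset E$ and a mapping $G_i:A_i\to\Kc(X_i)$ with $|G_i|_\alpha\le1$ which has no selection $f$ with $|f|_\alpha\le4^i$.

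Then some $\alpha$-H\"older mapping $G:E\to\Kc(X)$ has no $\alpha$-H\"older selection on any non-empty open set.
\end{proposition}

\begin{proof}
Choose $z_i\in E$ with $\|z_i\|\le i$ so that every non-empty open set contains infinitely many of the balls $z_i+i^{-1}B_E$. The assumptions on $G_i$ are preserved if we translate $A_i$, or if we dilate $A_i$ by $t$ and the values of $G_i$ by $t^\alpha$. So we may assume that $A_i\subset z_i+i^{-1}B_E$ and that the values of $G_i$ lie in $B_X$.

Extend $G_i$ to a mapping $E\to\Kc(X_i)$ by Lemma \ref{EXT}, applied to the metric $\|x-y\|^\alpha$. The vectors in $G_i(x)$ have norm at most $1+9(\|x\|+i+1)$. Hence
$$
G(x)=\Big\{\sum_i2^{-i}v_i:\ v_i\in G_i(x)\Big\}
$$
is a continuous image of the compact space $\prod_iG_i(x)$. It is convex, and $|G|_\alpha\le9$. If $f$ is a selection of $G$ on a set containing $A_i$, then $2^iP_if$ is a selection of $G_i$ on $A_i$, so that $|f|_\alpha\ge2^i/\|P_i\|$. On a non-empty open set this holds for infinitely many $i$.
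\end{proof}

\SECT{3. The main theorems for uniformly convex spaces.}{3}

Here we prove Theorems \ref{SEL} and \ref{FP}. Put
$$
\ds=\rho^{p/q},\qquad\theta=\alpha q/p\in(0,1).
$$
Then $\ds$ is a metric, $\ds^q=\rho^p$ and $\ds^\theta=\rho^\alpha$. Up to the end of the proof of Proposition \ref{KEY} we assume that {\it $\Mc$ is finite}.

\begin{lemma}\label{AV}
There is a constant $C_1\ge1$ with the following property. Let $L,R>0$, and let $f:\Mc\to X$ satisfy $\|f(x)-f(y)\|\le L(R+\ds(x,y))$ for all $x,y$. Then there are probability measures $\mu_x$ on $\Mc$ such that, with $u(x)=\int f\,d\mu_x$,
$$
\int\ds(x,z)\,d\mu_x(z)\le C_1R\quad\text{and}\quad\|u(x)-u(y)\|\le C_1L\ds(x,y)\qquad\text{for all }x,y\in\Mc.
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{MM} to the following convex functions of the family $(\mu_x)$, indexed by points and by unordered pairs of distinct points:
$$
R^{-q}\int\ds(x,z)^q\,d\mu_x(z),\qquad\frac{\|u(x)-u(y)\|^q}{L^q\ds(x,y)^q}.
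$$
Write their weights as $R^q\pi_x$ and $2w_{xy}\ds(x,y)^q$, with $w_{xy}=w_{yx}$, and normalize so that $\sum\pi_x=1$. Put $W=\sum_{x\ne y}w_{xy}\ds(x,y)^q$, the sum being over ordered pairs. It suffices to find $(\mu_x)$ such that
\begin{equation}\label{AV1}
\sum_x\pi_x\int\ds(x,z)^q\,d\mu_x(z)+L^{-q}\sum_{x\ne y}w_{xy}\|u(x)-u(y)\|^q\le C(R^q+W).
\end{equation}

Fix a positive integer $t\ge\max_x\pi_x^{-1}\sum_{y\ne x}w_{xy}$. Let $P$ be the stochastic matrix with $P(x,y)=w_{xy}/(t\pi_x)$ for $x\ne y$. It is reversible with respect to $\pi$; let $(Z_s)$ be the corresponding stationary chain. We set
$$
\mu_x=\frac1t\sum_{j=0}^{t-1}P^j(x,\cdot),\qquad\text{so that}\qquad u=\frac1t\sum_{j=0}^{t-1}P^jf.
$$
Since $\E\ds(Z_1,Z_0)^q=W/t$, Markov type gives $\E\ds(Z_j,Z_0)^q\le T^pW$ for $j\le t$. This bounds the first term in \eqref{AV1}. It also gives
$$
V:=\E\|f(Z_t)-f(Z_0)\|^q\le CL^q(R^q+W).
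$$

Let $Y$ be a random vector in $X$ with finitely many values. Apply \eqref{UC} with $a=\E Y$ and $b=Y$, take expectations and use Jensen's inequality. We obtain
$$
\|\E Y\|^q+\kappa\,\E\|Y-\E Y\|^q\le\E\|Y\|^q.
$$
Apply this conditionally to each step of the martingale $(P^{t-s}f)(Z_s)-f(Z_0)$, $0\le s\le t$, and sum. By stationarity,
$$
\kappa\sum_{j=0}^{t-1}\E\|(P^jf)(Z_1)-(P^{j+1}f)(Z_0)\|^q\le V.
$$
By convexity, $\E\|u(Z_1)-(Pu)(Z_0)\|^q\le V/(\kappa t)$. Moreover, $Pu-u=(P^tf-f)/t$, so that $\E\|(Pu-u)(Z_0)\|^q\le V/t^q$. Therefore
$$
\sum_{x\ne y}w_{xy}\|u(x)-u(y)\|^q=t\,\E\|u(Z_1)-u(Z_0)\|^q\le CV,
$$
and \eqref{AV1} follows.
\end{proof}

The next definition lets us treat both theorems at once.

\begin{definition}
Let $k\ge1$. A {\it $k$-system} is a family of sets $\Gamma(x,S)\in\Cf(X)$, indexed by $x\in\Mc$ and $S\subset\Mc$ with $\#S\le k$, such that

(i) $\Gamma(x,S')\subset\Gamma(x,S)$ whenever $S\subset S'$;

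(ii) if $\#S<k$, then every point of $\Gamma(y,S\cup\{x\})$ is at distance at most $\rho(x,y)^\alpha$ from $\Gamma(x,S)$.
\end{definition}

Given a $k$-system and $0\le j\le k$, put
$$
\Delta_j(x,v)=\max_{\#S\le j}\dist(v,\Gamma(x,S)),\qquad x\in\Mc,\ v\in X.
$$
This function is convex in $v$ and non-decreasing in $j$. By (ii),
\begin{equation}\label{SH}
\Delta_{j-1}(x,v)\le\Delta_j(y,v)+\ds(x,y)^\theta,\qquad1\le j\le k.
\end{equation}

\begin{lemma}\label{HE}
Let $\eta>0$, and let $h,j$ be positive integers with $h\ge1/(\kappa\eta^q)$ and $hj\le k$. For all $x\in\Mc$ and $v\in X$ there is $v'\in X$ such that
$$
\|v'-v\|\le\Delta_{hj}(x,v)\qquad\text{and}\qquad\Delta_j(x,v')\le\eta\,\Delta_{hj}(x,v).
$$
\end{lemma}

\begin{proof}
We may assume that $v=0$. Put $\delta=\Delta_{hj}(x,0)$. For $\#S\le hj$, let $v_S$ be the point of least norm in $\Gamma(x,S)$; thus $\|v_S\|\le\delta$. If $S\subset S'$, the midpoint of $v_S$ and $v_{S'}$ belongs to $\Gamma(x,S)$, and \eqref{UC} yields
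$$
\|v_{S'}\|^q\ge\|v_S\|^q+\kappa\|v_{S'}-v_S\|^q.
$$
Suppose that $\Delta_j(x,v_S)>\eta\delta$ for all these $S$. Start from $S_0=\emptyset$. Given $S_i$ with $i<h$, choose $S'$ with $\#S'\le j$ and $\dist(v_{S_i},\Gamma(x,S'))>\eta\delta$, and put $S_{i+1}=S_i\cup S'$. By (i), $\|v_{S_{i+1}}-v_{S_i}\|>\eta\delta$. Hence $\|v_{S_h}\|^q>h\kappa\eta^q\delta^q\ge\delta^q$, which is impossible. So some $v_S$ serves as $v'$.
\end{proof}

\begin{proposition}\label{KEY}
Suppose that all sets of a $k$-system lie in $rB_X$, where $r>0$. Then there is $u:\Mc\to X$ such that $|u|_\alpha\le C$ and $\dist(u(x),\Gamma(x,\emptyset))\le Crk^{-c}$ on $\Mc$.
\end{proposition}

\begin{proof}
Choose $b\ge2$ with $b^{1-\theta}\ge C_1$. This is where we use the strict inequality $\alpha<p/q$. Put
$$
A=4C_1b^\theta,\qquad\eta=\frac1{2C_1b^\theta},\qquad h=\lceil1/(\kappa\eta^q)\rceil.
$$
Let $n\ge0$ be the largest integer with $(h+1)^n\le k$. For $0\le j\le n$ let $k_j=(h+1)^{n-j}$ and $R_j=r^{1/\theta}b^{-j}$. We construct mappings $f_j:\Mc\to X$ such that, for all $x,y$,
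\begin{equation}\label{IND}
\Delta_{k_j}(x,f_j(x))\le R_j^\theta,\qquad\|f_j(x)-f_j(y)\|\le AR_j^{\theta-1}(R_j+\ds(x,y)).
\end{equation}
For $j=0$ we take $f_0=0$.

Given $f_j$, apply Lemma \ref{AV} with $R=R_j$ and $L=AR_j^{\theta-1}$. We obtain measures $\mu_x$ and a mapping $u_j$ with
\begin{equation}\label{UJ}
\|u_j(x)-u_j(y)\|\le C_1AR_j^{\theta-1}\ds(x,y),\qquad\|u_j(x)-f_j(x)\|\le2C_1AR_j^\theta.
\end{equation}
By \eqref{SH} and \eqref{IND}, $\Delta_{k_j-1}(x,f_j(z))\le R_j^\theta+\ds(x,z)^\theta$. Integrate with respect to $\mu_x$, using convexity on the left and concavity on the right:
\begin{equation}\label{DEF}
\Delta_{k_j-1}(x,u_j(x))\le R_j^\theta+(C_1R_j)^\theta\le2C_1R_j^\theta.
\end{equation}
The induction will close because this bound does not involve $A$.

Let $j<n$. Since $hk_{j+1}\le k_j-1$, Lemma \ref{HE} provides for each $x$ a point $f_{j+1}(x)$ with
\begin{equation}\label{COR}
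\|f_{j+1}(x)-u_j(x)\|\le2C_1R_j^\theta,\qquad\Delta_{k_{j+1}}(x,f_{j+1}(x))\le2\eta C_1R_j^\theta=R_{j+1}^\theta.
\end{equation}
By \eqref{UJ}, \eqref{COR} and the choice of $A$ and $b$,
$$
\|f_{j+1}(x)-f_{j+1}(y)\|\le4C_1R_j^\theta+C_1AR_j^{\theta-1}\ds(x,y)\le AR_{j+1}^\theta+AR_{j+1}^{\theta-1}\ds(x,y).
$$
Thus \eqref{IND} holds for $j+1$.

We take $u=u_n$. By \eqref{UJ} and \eqref{COR}, the mapping $u_{j+1}-u_j$ is bounded by $CR_j^\theta$, and its Lipschitz constant with respect to $\ds$ is at most $CR_j^{\theta-1}$. As $u_0=0$ and $0<\theta<1$,
$$
\|u(x)-u(y)\|\le C\sum_j\min\{R_j^\theta,\ R_j^{\theta-1}\ds(x,y)\}\le C\ds(x,y)^\theta=C\rho(x,y)^\alpha.
$$
Finally, $k_n=1$ and $k<(h+1)^{n+1}$. So \eqref{DEF} gives
$$
\dist(u(x),\Gamma(x,\emptyset))\le2C_1rb^{-n\theta}\le Crk^{-c},\qquad c=\frac{\theta\log b}{\log(h+1)}.\qedhere
$$
\end{proof}

We now allow $\Mc$ to be infinite.

\begin{proof}[Proof of Theorem \ref{FP}]
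Let $\Mc'\subset\Mc$ be finite. For $x\in\Mc'$ and $S\subset\Mc'$ with $\#S\le N-1$, let $\Gamma(x,S)$ be the closure of the set
$$
\{g(x):\ g\text{ is a selection of $F$ on }S\cup\{x\},\ |g|_\alpha\le1\}.
$$
These sets are non-empty, convex and contained in $B_X$, and $\Gamma(x,\emptyset)=F(x)$. Restricting selections to smaller sets gives (i) and (ii), so they form an $(N-1)$-system.

Let $\ve=C(N-1)^{-c}$, with the constants of Proposition \ref{KEY}. The product $\prod_{x\in\Mc}(F(x)+\ve B_X)$ is compact in the product of the weak topologies. Its elements whose restriction to $\Mc'$ has seminorm at most $C$ form a closed set, which is non-empty by the proposition. As $\Mc'$ varies, these sets have the finite intersection property. Any common element is the required mapping.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SEL}]
A constant mapping has a constant selection, so we may assume that $|G|_\alpha=1$ and, after a translation, that $0\in G(o)$ for some $o$. Apply Lemma \ref{PIN} to the metric $\rho^\alpha$ and divide by $30$. This reduces the theorem to the case where $|G|_\alpha\le1$ and each $G(x)$ is bounded.

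On a finite set $\Mc'$, the sets $\Gamma(x,S)=G(x)$ form a $k$-system for every $k$. By Proposition \ref{KEY}, for each $\ve\in(0,1)$ there is $u:\Mc'\to X$ with $|u|_\alpha\le C$ and $\dist(u(x),G(x))\le\ve$ on $\Mc'$. These conditions define non-empty closed subsets of the compact space $\prod_{x\in\Mc}(G(x)+B_X)$, and they have the finite intersection property. A common element is a selection with $|f|_\alpha\le C$.
\end{proof}

\SECT{4. The critical exponent for $L_p$ spaces.}{4}

In Theorem \ref{LP}, statement (a) implies (b) and (c) by Theorems \ref{SEL} and \ref{FP}. For the converse put $\bar p=\min\{p,2\}$ and $\bar q=\max\{q,2\}$, and assume that $\alpha\ge\bar p/\bar q$. The spaces $L_p$ and $L_q$ contain isometric copies of $\ell_{\bar p}$ and $\ell_{\bar q}$ respectively. Hence a discrete cube with Hamming distance $\delta$ can be placed in $L_p$ so that
\begin{equation}\label{EMB}
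\rho^\alpha=\delta^{\alpha/\bar p}\ge\delta^{1/\bar q},\qquad\text{with equality when }\delta=1.
\end{equation}

Let $K\ge2$, $n=2^K$ and $Q=\{-1,1\}^n$. For $2\le j\le K$ let $\Dc_j$ be a partition of $\{1,\dots,n\}$ into $2^j$ blocks of equal size, and let $\Dc=\bigcup_j\Dc_j$. For $S\in\Dc$ put $\chi_S(x)=\prod_{i\in S}x_i$.

A {\it walk ending at $x$} is a sequence $\omega=(x_t)_{t\le0}$ in $Q$ with $x_0=x$ and $\delta(x_t,x_{t-1})\le1$. Its {\it state} $Y(\omega)\in\ell_{\bar q}(\Dc)$ is the vector of moving averages
$$
Y_S(\omega)=2^{2-j}\sum_{-2^{j-2}<t\le0}\chi_S(x_t),\qquad S\in\Dc_j.
$$
Let $G(x)$ be the convex hull of the finitely many states of walks ending at $x$. Since $\#\Dc\le2n$, every state has norm at most $2n^{1/\bar q}$.

Suppose that $\omega'$ is obtained by prolonging $\omega$ by $d$ steps. Then $|Y_S(\omega')-Y_S(\omega)|\le2\min\{1,4d/2^j\}$ for $S\in\Dc_j$. As $\bar q\ge2$,
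\begin{equation}\label{PRO}
\|Y(\omega')-Y(\omega)\|\le2\Big(\sum_j2^j\min\{1,4d/2^j\}^2\Big)^{1/\bar q}\le2(16d)^{1/\bar q}\le8d^{1/\bar q}.
\end{equation}
Consequently $\dhf(G(x),G(y))\le8\,\delta(x,y)^{1/\bar q}$. Next, a point differing from $x$ in fewer than $2^{j-2}$ coordinates changes the sign of fewer than $2^{j-2}$ of the functions $\chi_S$, $S\in\Dc_j$. Therefore
\begin{equation}\label{CORR}
2^{-j}\sum_{S\in\Dc_j}y_S\,\chi_S(x)\ge\frac12\qquad\text{for all }y\in G(x),\ 2\le j\le K.
\end{equation}

By a {\it covering} of $Q$ we mean a non-empty finite set $V$ with involutions $\sigma_1,\dots,\sigma_n$ and a mapping $\varphi:V\to Q$ such that $\varphi(\sigma_iv)$ differs from $\varphi(v)$ exactly in the $i$-th coordinate. We regard $V$ as a graph with edges $\{v,\sigma_iv\}$. The cube is a covering of itself.

\begin{lemma}\label{LOW}
Let $V$ be a covering and $f$ a selection of $G\circ\varphi$. Then $\|f(v)-f(\sigma_iv)\|\ge(K-1)^{1/\bar q}$ for some $v$ and $i$.
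\end{lemma}

\begin{proof}
Let $\E$ denote the average over $v\in V$, and put $a_S=\E\,f_S(v)\chi_S(\varphi(v))$. If $i\in S$, then
\begin{equation}\label{FOU}
\E\,[f_S(v)-f_S(\sigma_iv)]\,\chi_S(\varphi(v))=2a_S.
\end{equation}
By Jensen's inequality and \eqref{CORR},
$$
\frac1n\sum_{i=1}^n\E\|f(v)-f(\sigma_iv)\|^{\bar q}\ge\frac1n\sum_{i=1}^n\sum_{S\ni i}|2a_S|^{\bar q}=\sum_{j=2}^K2^{-j}\sum_{S\in\Dc_j}|2a_S|^{\bar q}\ge K-1.\qedhere
$$
\end{proof}

\begin{lemma}\label{COV}
For every $N\ge2$ there is a covering $V$, realized as a subset of some discrete cube, with the following properties. The ends of each edge are at Hamming distance $\delta=1$, and on each set of at most $N$ points the mapping $G\circ\varphi$ has a selection $g$ with
$$
\|g(v)-g(v')\|\le16\,\delta(v,v')^{1/\bar q}.
$$
\end{lemma}

\begin{proof}
We use the construction of \cite{AGS}. Let $U$ be a covering with edge set $\Ec$. On $U\times(\Z/2\Z)^{\Ec}$ define
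$$
\sigma_i(u,a)=(\sigma_iu,\ a+\mathbf 1_{e}),\quad\text{where }e=\{u,\sigma_iu\},\qquad\varphi(u,a)=\varphi(u).
$$
Let $U^+$ be a connected component; it is again a covering. A cycle in $U^+$ projects to a closed non-backtracking path in $U$ which traverses each of its edges at least twice. These edges contain a cycle. So the girth (the length of a shortest cycle) of $U^+$ is at least twice that of $U$. Iterating, we find a covering $U$ of girth greater than $N^2n$. Put $V=U^+$.

Let $(u,a),(u',a')\in V$, and regard $a+a'$ as a subgraph of $U$. Since $V$ is connected, its vertices of odd degree are exactly $u$ and $u'$, and there are none if $u=u'$. If this subgraph has at most $n$ edges, it is a forest, and hence a simple path from $u$ to $u'$ (empty if $u=u'$). The lift of this path joins $(u,a)$ to $(u',a')$. It follows that $(u,a)\mapsto a$ embeds $V$ into a cube, that $\delta=1$ on edges, and that two points with $\delta\le n$ are joined in $V$ by a path of length $\delta$.

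Given at most $N$ points of $V$, join each pair with $\delta\le n$ by such a path. The resulting subgraph has at most $N^2n$ edges, so it is a forest. Choose a root in each of its components. For a vertex $v$, let $\omega_v$ be the image under $\varphi$ of the walk which has stayed at the root forever and then goes to $v$ along the forest. Put $g(v)=Y(\omega_v)\in G(\varphi(v))$.

Let $v,v'$ be two of the given points. If $\delta=\delta(v,v')\le n$, then $\omega_v$ and $\omega_{v'}$ prolong a common walk by at most $\delta$ steps each, and \eqref{PRO} applies. If $\delta>n$, then $\|g(v)-g(v')\|\le4n^{1/\bar q}\le4\delta^{1/\bar q}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{LP}]
Place $Q$ in $L_p$ as in \eqref{EMB}. Then $|G|_\alpha\le8$, while every selection has $|f|_\alpha\ge(K-1)^{1/\bar q}$ by Lemma \ref{LOW}. Let $K$ run through a rapidly increasing sequence, and place the spaces $\ell_{\bar q}(\Dc)$ on disjoint sets of coordinates of $\ell_{\bar q}\subset L_q$. Proposition \ref{CON} shows that (b) fails.

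Suppose that (c) holds with a constant $\gamma$. Fix $K$, put $\ve=n^{-1/\bar q}$, and let $N$ correspond to this $\ve$. Take $V$ from Lemma \ref{COV}. Place it in $L_p$ so that $\rho^\alpha=\ve\,\delta^{\alpha/\bar p}$, and put $F=(\ve/16)\,G\circ\varphi$. The values of $F$ lie in the unit ball, and on each set of at most $N$ points $F$ has a selection of seminorm at most $1$.

Move each value of the mapping provided by (c) to a nearest point of the corresponding set. We get a selection of $F$ whose increments along edges are at most $(\gamma+2)\ve$. Lemma \ref{LOW} gives $16(\gamma+2)\ge(K-1)^{1/\bar q}$, which is false for large $K$.
\end{proof}

\SECT{5. Lipschitz set-valued mappings on the plane.}{5}

In this section $|\cdot|$ is the Euclidean norm of $\R^2$. By $Q(x,r)$ we denote the set of points of $\Z^2$ whose $\ell_\infty$-distance from $x$ is at most $r$.

\begin{proposition}\label{GRID}
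For every integer $K\ge64$ there are a set $\Mc\subset\Z^2$ with $\#\Mc\le C4^K$, a finite dimensional Euclidean space $H$ and a mapping $G:\Mc\to\Kc(H)$ such that $|G|_1\le CK^{1/3}$, while $|f|_1\ge cK^{1/2}$ for every selection $f$ of $G$.
\end{proposition}

The idea is as follows. At each of $K$ scales, a walker has to keep a function large near its current position. Carrying along a round bump costs a constant per scale. If the walk is nearly straight, it is much cheaper to build up slowly a long thin bump in the predicted direction. Every walk is nearly straight at most scales. A selection, however, depends on the position only, so it cannot profit from such predictions.

\begin{proof}
Let $A$ be an absolute integer constant, to be fixed in Step 4. Put
$$
n=A2^K,\qquad\Mc=Q(0,2n),\qquad L=\lceil K^{1/3}\rceil\ge4,\qquad r_k=2^k,\qquad m_k=Lr_k,
$$
where the {\it scale} $k$ runs from $1$ to $K$. A {\it walk} is now a sequence $(x_t)_{t\in\Z}$ in $\Mc$ with $x_t=0$ for $t\le0$ and $|x_t-x_{t-1}|\le1$.

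\smallskip
{\it STEP 1. Most scales are predictable.} For $0\le h<m_k$ let
$$
e_{k,h}(t)=x_t-x_{t-h}-\frac h{m_k}\,(x_{t-h}-x_{t-h-m_k}).
$$
This is the error in a linear prediction of $x_t$ made at time $t-h$. Call $k$ {\it good} at time $t$ if $|e_{k,h}(t)|\le r_k$ for at least $3m_k/4$ values of $h$, and {\it bad} otherwise. Let $b_k(t)$ be the number of scales $j\le k$ which are bad at time $t$. We claim that for every set $I$ of $r_k$ consecutive integers
\begin{equation}\label{CAR}
\sum_{t\in I}b_k(t)\le\Lambda r_k,\qquad\text{where }\Lambda=C_2L^2
\end{equation}
and $C_2$ is an absolute constant.

At most $L$ scales $j\le k$ have $m_j>r_k$, and they contribute at most $Lr_k$. For the other scales and $t\in I$, the vector $e_{j,h}(t)$ involves only the increments $x_s-x_{s-1}$ with $s$ in a fixed set of $3r_k$ consecutive integers. Let $v$ be the sequence of these increments, extended by zero, so that $\sum_s|v_s|^2\le3r_k$. Then $e_{j,h}=a_{j,h}*v$ on $I$, where
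$$
a_{j,h}=\mathbf 1_{[0,h)}-\frac h{m_j}\,\mathbf 1_{[h,\,h+m_j)}.
$$
This kernel has sum zero, is bounded by $1$, is supported in $[0,2m_j)$, and has total variation at most $4$. Hence its Fourier transform satisfies
$$
|\widehat a_{j,h}(\xi)|\le Cm_j\min\{m_j|\xi|,\ (m_j|\xi|)^{-1}\},\qquad0<|\xi|\le\pi.
$$
If $j$ is bad at time $t$, then the average of $|e_{j,h}(t)|^2$ over $h$ is at least $r_j^2/4=m_j^2/(4L^2)$. By Plancherel's theorem, the contribution of these scales to \eqref{CAR} is at most
$$
CL^2\int_{-\pi}^{\pi}\sum_j\min\{m_j|\xi|,\ (m_j|\xi|)^{-1}\}^2\,|\widehat v(\xi)|^2\,d\xi\le CL^2r_k.
$$
This proves \eqref{CAR}.

\smallskip
{\it STEP 2. The mapping $G$.} Let $T_k(s)$ be the set of points of $\Z^2$ within $\ell_\infty$-distance $3r_k$ of the segment $[x_s,\ 2x_s-x_{s-m_k}]$. This segment has length at most $m_k$, so $\#T_k(s)\le Cm_kr_k$. Define a function on $\Z^2$ by
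$$
Y_k(t)=\frac1{m_k}\sum_{t-m_k<s\le t}\mathbf 1_{T_k(s)}.
$$
A second function takes over when the predictions fail. Call $k$ {\it active} at time $t$ if it is bad and $b_k(t)\le2\Lambda$. At any time, at most $2\Lambda$ scales are active. No scale is bad for $t\le0$, and for such $t$ we put $Z_k(t)=0$. For $t>0$ we put
$$
Z_k(t)=\begin{cases}(1-r_k^{-1})\,Z_k(t-1)+r_k^{-1}\,\mathbf 1_{Q(x_t,2r_k)}&\text{if $k$ is active at time }t,\\ Z_k(t-1)&\text{otherwise.}\end{cases}
$$
Thus $Z_k(t)$ is a convex combination of $0$ and of indicators of squares $Q(y,2r_k)$.

The {\it state} of the walk at time $t$ is $W(t)=(Y_k(t)+Z_k(t))_{k=1}^K$. It depends only on $(x_s)_{s\le t}$. All these functions take values in $[0,2]$ and are supported in a finite set $\Omega\subset\Z^2$ independent of the walk. Let $H$ be the orthogonal sum of $K$ copies of $\ell_2(\Omega)\subset\ell_2(\Z^2)$. Let $G(x)\subset H$ be the closed convex hull of the states $W(t)$, over all walks and all times with $x_t=x$.

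We have $\|Y_k(t)-Y_k(t-1)\|^2\le Cm_kr_k/m_k^2=C/L$. The norm of $Z_k(t)-Z_k(t-1)$ is at most $C$ if $k$ is active, and is zero otherwise. Hence
$$
\|W(t)-W(t-1)\|^2\le C(K/L+\Lambda)\le CK^{2/3}.
$$
The state is constant for $t\le0$, and at any time $t\ge0$ a walk can be continued to any neighbor of $x_t$ in $\Mc$. It follows that $|G|_1\le CK^{1/3}$.

\smallskip
{\it STEP 3. The elements of $G(x)$.} We claim that for every $(w_k)_k\in G(x)$ and every $k$,
\begin{equation}\label{SHAPE}
w_k\ge0,\qquad w_k\ge\tfrac13\ \text{ on }Q(x,r_k),\qquad\sum_{z\in Q(x,R)}w_k(z)\le C_3\,r_kR\ \text{ for }R\ge r_k,
\end{equation}
where $C_3$ is an absolute constant independent of $A$. These conditions are closed and convex, so it is enough to check them for a state $W(t)$ with $x_t=x$. Write $r=r_k$ and $m=m_k$. The first condition is clear. The third holds because each set $T_k(s)$, and each square $Q(y,2r)$, lies in a strip of width $Cr$.

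To prove the second, suppose first that $k$ is good at some time $t'\in(t-r,t]$. Then for at least $3m/4$ values of $s\in(t'-m,t']$, the point $x_{t'}$ is within $r$ of the segment which defines $T_k(s)$. Since $|x-x_{t'}|\le r$, we have $Q(x,r)\subset T_k(s)$ for these $s$. At least $3m/4-r\ge m/2$ of them lie in $(t-m,t]$. So $Y_k(t)\ge1/2$ on $Q(x,r)$.

Otherwise $k$ is bad at all $r$ times $t'\in(t-r,t]$. By \eqref{CAR}, it is active at no fewer than $r/2$ of them. Let $z\in Q(x,r)$. Since $z\in Q(x_{t'},2r)$, each of these active times multiplies the value of $1-Z_k$ at $z$ by $1-1/r$, and the other times leave it unchanged. So $Z_k(t)(z)\ge1-e^{-1/2}>1/3$.

\smallskip
{\it STEP 4. The lower bound.} Fix $A\ge\max\{1,3C_3\}$, and let $f=(f_k)_k$ be a selection of $G$. Fix $k$, and put $r=r_k$ and $R=Ar\le n$. Let $y\in Q(0,n)$. By \eqref{SHAPE},
$$
\frac1{(2R+1)^2}\sum_{x\in Q(y,R)}\langle f_k(y),\mathbf 1_{Q(x,r)}\rangle\le\frac{(2r+1)^2}{4R^2}\sum_{z\in Q(y,2R)}f_k(y)(z)\le\frac{(2r+1)^2}6,
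$$
whereas $\langle f_k(x),\mathbf 1_{Q(x,r)}\rangle\ge(2r+1)^2/3$ for each $x\in\Mc$. Subtract, and use $\|\mathbf 1_{Q(x,r)}\|=2r+1$ and the Cauchy--Schwarz inequality. We get
\begin{equation}\label{OSC}
\frac1{(2R+1)^2}\sum_{h\in Q(0,R)}\|f_k(y+h)-f_k(y)\|^2\ge\frac{r^2}9.
\end{equation}

Let $\Ec_k$ be the sum of $\|f_k(x)-f_k(x')\|^2$ over all pairs $\{x,x'\}$ of neighbors in $\Mc$. Each $h\in Q(0,R)$ is joined to $0$ inside $Q(0,R)$ by a lattice path of at most $2R$ steps. By Minkowski's inequality,
$$
\sum_{y\in Q(0,n)}\|f_k(y+h)-f_k(y)\|^2\le4R^2\,\Ec_k.
$$
Together with \eqref{OSC}, this gives $\Ec_k\ge(2n+1)^2/(36A^2)$ for every $k$. On the other hand, $\sum_k\Ec_k\le2(4n+1)^2|f|_1^2$. Hence $|f|_1^2\ge K/(288A^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PL}]
By Proposition \ref{GRID}, for each $i$ there are a finite set $A_i\subset\R^2$, a finite dimensional Euclidean space $H_i$ and a mapping $G_i:A_i\to\Kc(H_i)$ with $|G_i|_1\le1$, all of whose selections have seminorm greater than $2\cdot4^i$.

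We place these examples in $X$ by Mazur's construction of basic sequences. Fix $\ve_i>0$ with $\prod(1+\ve_i)\le2$, and suppose that $X_1,\dots,X_{i-1}$ have been chosen. Take finitely many functionals of norm one which are $(1+\ve_i)$-norming for their sum. If $a$ belongs to this sum and $b$ to the common kernel of the functionals, then $\|a\|\le(1+\ve_i)\|a+b\|$. Dvoretzky's theorem (see \cite{BL}) states that an infinite dimensional Banach space has subspaces of every finite dimension which are $2$-isomorphic to Euclidean spaces. So the common kernel contains a subspace $X_i$ which is $2$-isomorphic to $H_i$.

On the closed span of the $X_i$, the partial sum projections have norm at most $2$, and the projections $P_i$ onto the $X_i$ have norm at most $4$. Proposition \ref{CON} now gives the first assertion.

If $\dim E\ge2$ and $\dim X=\infty$, compose this example with a bounded projection of $E$ onto a plane. If $\dim X<\infty$, the Steiner-type point \cite{S04} gives a Lipschitz selection. Finally, on a finite subset of a line, one obtains a selection with $|f|_1\le|G|_1$ by choosing nearest points from left to right. Tychonoff's theorem then gives such a selection on the whole line.
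\end{proof}

\SECT{6. Lipschitz selections on finite metric spaces.}{6}

It remains to prove Theorem \ref{FIN}. We may assume that $\#\Mc=N$ and $|G|_1=1$. Put $\beta=\max\{1/p,1-1/p\}$. Below, sums over $x,y$ run over ordered pairs of distinct points.

Fix weights $\lambda_{xy}=\lambda_{yx}>0$ with $\sum_{x,y}\lambda_{xy}=1$. By Lemma \ref{MM}, it suffices to find a selection $f$ such that
\begin{equation}\label{GOAL}
D(f):=\sum_{x,y}\lambda_{xy}\frac{\|f(x)-f(y)\|}{\rho(x,y)}\le C(\log N)^\beta.
\end{equation}
Put $\pi(x)=\sum_y\lambda_{xy}$ and $w_{xy}=\lambda_{xy}/\rho(x,y)^2$, and let
$$
\mathcal Lf(x)=\frac1{\pi(x)}\sum_yw_{xy}(f(y)-f(x)),\qquad P_t=e^{t\mathcal L}.
$$
This Markov semigroup is self-adjoint in $L_2(\pi)$. Write $P_tf(x)=\sum_zh_t(x,z)f(z)\pi(z)$; the kernel $h_t$ is symmetric, and positive for $t>0$. For functions with values in a Hilbert space,
$$
\Ec(f,g):=-\langle\mathcal Lf,g\rangle_{L_2(\pi)}=\frac12\sum_{x,y}w_{xy}\langle f(x)-f(y),\,g(x)-g(y)\rangle.
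$$
For $z\in\Mc$ define
$$
m_z(t)=\sum_xh_t(x,z)\rho(x,z)\pi(x),\qquad J_z(t)=\sum_{x,y}w_{xy}\,\rho(x,y)\,|h_t(x,z)-h_t(y,z)|.
$$

\begin{lemma}\label{NASH}
There is $\tau\in[1,2]$ such that the times $t_k=\tau2^k$, $k\in\Z$, satisfy
$$
\sum_z\pi(z)\sum_k\Big(t_kJ_z(t_k)^2+\frac{m_z(t_k)^2}{t_k}\Big)\le6\log N.
$$
\end{lemma}

\begin{proof}
Fix $z$, write $h(x)=h_t(x,z)$, and let $S(t)=\sum_x\pi(x)h(x)\log h(x)$. Then $S\ge0$ and $S(0)=\log(1/\pi(z))$. The inequality $(a-b)(\log a-\log b)\ge2(a-b)^2/(a+b)$ gives
$$
-S'(t)=\Ec(h,\log h)\ge\sum_{x,y}w_{xy}\frac{(h(x)-h(y))^2}{h(x)+h(y)}.
$$
Since $\sum_{x,y}w_{xy}\rho(x,y)^2(h(x)+h(y))=2$, the Cauchy--Schwarz inequality yields $J_z^2\le-2S'$. Moreover, $m_z(0)=0$ and $m_z'=-\Ec(h,\rho(\cdot,z))\le J_z/2$. By Hardy's inequality,
$$
\int_0^\infty\frac{m_z(t)^2}{t^2}\,dt\le\int_0^\infty J_z(t)^2\,dt\le2\log\frac1{\pi(z)}.
$$
As $\sum_z\pi(z)\log(1/\pi(z))\le\log N$, the integral of the sum in the lemma over $[1,2]$ with respect to $d\tau/\tau$ is at most $4\log N$. It remains to note that $4/\log2<6$.
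\end{proof}

\begin{lemma}\label{SUM}
Let $e_k:\Mc\to L_p(\mu)$ be finitely many mappings with $\|e_k(z)\|\le m_z(t_k)$ for all $z$. Then $D(\sum_kP_{t_k}e_k)\le C(\log N)^\beta$.
\end{lemma}

\begin{proof}
Let $u=\sum_kP_{t_k}e_k$. In any Banach space, the triangle inequality and Lemma \ref{NASH} give
$$
D(u)\le\sum_k\sum_z\pi(z)J_z(t_k)\,m_z(t_k)\le3\log N.
$$
In a Hilbert space put $a_k=t_k^{-1/2}\|e_k\|_{L_2(\pi)}$, so that $\sum a_k^2\le6\log N$. By the spectral theorem, $\mathcal LP_t$ has norm at most $1/t$ in $L_2(\pi)$. Therefore
$$
D(u)^2\le2\,\Ec(u,u)\le2\sum_{j,k}a_ja_k\frac{\sqrt{t_jt_k}}{t_j+t_k}\le2\sum_{j,k}2^{-|j-k|/2}a_ja_k\le C\log N.
$$
Both estimates hold in complex spaces as well. They bound the norm of the linear operator
$$
\big(e_k(z)/m_z(t_k)\big)_{k,z}\ \longmapsto\ \big(\lambda_{xy}(u(x)-u(y))/\rho(x,y)\big)_{x,y}
$$
from $\ell_\infty(L_p)$ to $\ell_1(L_p)$, over finite index sets, by $3\log N$ for $p=1,\infty$ and by $C\sqrt{\log N}$ for $p=2$. By the Riesz--Thorin theorem for mixed norms \cite{BP}, the logarithm of this norm is a convex function of $1/p$. This gives the exponent $\beta$.
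\end{proof}

\begin{proof}[Proof of Theorem \ref{FIN}]
If $g$ is a selection of $G$, then by convexity of $G(z)$,
\begin{equation}\label{DRIFT}
\dist(P_tg(z),G(z))\le m_z(t),\qquad z\in\Mc.
\end{equation}
Fix an arbitrary selection $g$. Given $l\ge1$, put $g_l=g$. For $k=l-1,\dots,-l$, use \eqref{DRIFT} and $m_z(t_k)>0$ to choose a selection of the form
$$
g_k=P_{t_k}g_{k+1}+2e_k,\qquad\|e_k(z)\|\le m_z(t_k).
$$
Since $2t_k=t_{k+1}$, we have $P_{t_k}g_k=P_{t_{k+1}}g_{k+1}+2P_{t_k}e_k$. Summation gives
$$
P_{t_{-l}}g_{-l}=P_{t_l}g+2\sum_{k=-l}^{l-1}P_{t_k}e_k.
$$
Let $l\to\infty$. The first term on the right tends to a constant mapping. By \eqref{DRIFT}, the distance from the left hand side to the set of selections tends to zero. Hence, for large $l$, Lemma \ref{SUM} provides a selection satisfying \eqref{GOAL}.

To prove optimality, take the mapping $G$ on $Q=\{-1,1\}^n$, $n=2^K$, from Section 4. Keep only the coordinates in $\Dc_K$, whose blocks are singletons, and regard the values as subsets of $\ell_p^n\subset X$. One step of a walk changes each of these coordinates by at most $8/n$. So the resulting mapping has Lipschitz seminorm at most $8n^{1/p-1}$ with respect to the Hamming distance.

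For any selection, \eqref{CORR} gives an index $i$ with $a_{\{i\}}\ge1/2$. By \eqref{FOU}, the increment of the selection along some edge then has norm at least $1$. The ratio of the two seminorms is at least $n^{1-1/p}/8$. For $N\ge16$, take the largest $K$ with $2^n\le N$. Then $n\ge\frac12\log_2N$, and the ratio is at least $c(\log N)^{1-1/p}$.
\end{proof}

\end{document}
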